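# A short proof of the low- and high-mode error estimates near a stochastic pitchfork bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekroun, Liu, McWilliams and Wang proved that an SPDE with an energy-preserving quadratic nonlinearity and linear multiplicative noise is approximated, near its first instability, by a scalar non-Markovian equation. If $\epsilon$ is the unstable eigenvalue, the error is $O(\epsilon)$ in the critical mode and $O(\epsilon^{3/2})$ in the stable modes, up to time $T/\epsilon$ and with large probability. We give a short proof, based on one energy inequality and the monotonicity of $x\mapsto x^3$. It needs fewer hypotheses and covers all initial data of size $O(\sqrt\epsilon)$.

## 1. The theorem and what is new

Let $H$ be a real Hilbert space and $W$ a two-sided standard Brownian motion. Consider

$$
du=\big(Lu+B(u,u)\big)\,dt+\sigma u\circ dW_t. \tag{1}
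$$

Here $L$ is self-adjoint with domain $D$ and an orthonormal eigenbasis $(e_n)$. Its eigenvalues are $\epsilon=\beta_1>0>\beta_2\ge\beta_3\ge\cdots$. The map $B:D\times D\to H$ is bilinear. Write

$$
u=xe_1+u_s\quad(u_s\perp e_1),\qquad q=B(e_1,e_1),\qquad q_n=\langle q,e_n\rangle .
$$

The stable modes are parameterized, following [1, 2], by

$$
\Phi(X,t)=X^2\sum_{n\ge2}q_nM_n(t)e_n,\qquad
M_n(t)=\int_{-\infty}^0e^{(2\epsilon-\beta_n)s+\sigma(W_{t+s}-W_t)}\,ds .
$$

The reduced equation, with $\Phi=\Phi(X,t)$, is

$$
dX=\Big(\epsilon X+X\big\langle B(e_1,\Phi)+B(\Phi,e_1),e_1\big\rangle\Big)dt+\sigma X\circ dW_t,\qquad X(0)=x(0). \tag{2}
$$

The low- and high-mode errors are

$$
a=x-X,\qquad b=u_s-\Phi(X,t).
$$

As in [1], equations are read pathwise. A solution of (1) on $[0,\tau)$ is a function $u$ such that $U=e^{-\sigma W}u$ satisfies

$$
U'=LU+e^{\sigma W}B(U,U),\qquad U\in C([0,\tau);H)\cap C((0,\tau);D)\cap C^1((0,\tau);H).
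$$

Equation (2) is read in the same way. In [1], an Ornstein–Uhlenbeck process $Z$ replaces $\sigma W$. This makes no difference, because $Z-\sigma W$ is $C^1$ in time.

### The known result

In [1], $L=-A+P_\lambda$ with $\lambda\in[\lambda_c,\lambda^*]$. The operator $A$ is sectorial, $D=D(A)$ is compactly embedded in $H$, and $V=D(A^\alpha)$ for some $\alpha\in[0,1)$. The operators $P_\lambda:V\to H$ are bounded and depend continuously on $\lambda$. The eigenvalue $\epsilon=\beta_1(\lambda)$ crosses zero at $\lambda_c$.

**Theorem A** (the main theorem of [1], Theorem 4.1 there). *Assume:*

1. *$A=-\operatorname{diag}(\nu)\Delta$ with all $\nu_j>0$, and $\langle Af,f\rangle^{1/2}$ is equivalent to $\|f\|_V$.*
2. *There are $\eta\in(0,1)$ and $\delta>0$ such that, for all $\lambda$ and all $z\in D$ with $z\perp e_1$,*
$$
\langle(-\eta A+P_\lambda)z,z\rangle\le-\delta\|z\|^2,\qquad
\langle(-\eta A+P_\lambda)z,Az\rangle\le-\delta\langle Az,z\rangle .
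$$
3. *$B:V\times V\to H$ is continuous and $\langle B(f,f),f\rangle=0$.*
4. *Only finitely many $q_n$ are nonzero, and the coefficient of $X^3$ in (2) is negative.*
5. *$\sigma=\sqrt\epsilon$ and, for a fixed $c_0>0$,*
$$
|x(0)|\le c_0\sqrt\epsilon,\qquad \|u_s(0)\|,\ \|u_s(0)\|_V\le c_0\epsilon,\qquad \|b(0)\|\le c_0\epsilon^{3/2}.
$$

*Then for every $T>0$ and $\chi\in(0,1)$ there are $\epsilon^*,C>0$ such that, for $0<\epsilon\le\epsilon^*$,*

$$
\mathbb P\Big(\sup_{[0,T/\epsilon]}|a|\le C\epsilon\ \text{ and }\ \sup_{[0,T/\epsilon]}\|b\|\le C\epsilon^{3/2}\Big)\ge1-\chi .
$$

(For $\epsilon=0$ the initial data vanish and there is nothing to prove.)

The proof in [1] is the only one I know. It derives a stochastic differential equation for $\Phi(X(t),t)$ and proves separate probability bounds for $M_n$ and $W$. It then carries out seven energy estimates:

- for $X$ and for $\Phi$ (Appendix B of [1]);
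- for $u$, for $u_s$ in $H$, and for $u_s$ in $V$ (Appendix C);
- for the pair $(a,b)$, and again for $b$ (Section 4.2).

Related results concern Markovian amplitude equations; see Blömker [3] and Qu, Li and Shi [4]. The latter allow much more general noise. They use semigroup estimates and stopping times, and approximate $u$ to leading order with error $O(\epsilon^{1-\gamma})$ for small $\gamma>0$. Blömker and Wang [5] construct a local random invariant manifold for equations of type (1) and describe its quadratic shape at a fixed time. These results do not give Theorem A.

### The result proved here

Put $K=\epsilon-L\ge0$ and $k_n=\epsilon-\beta_n$. On $D$ define

$$
\|f\|_1^2=\langle f,e_1\rangle^2+\langle Kf,f\rangle .
$$

We assume only that there are $\kappa,\Lambda>0$ such that, for all $f,g,z\in D$,

$$
k_2\ge\kappa,\qquad \langle B(f,f),f\rangle=0,\qquad
|\langle B(f,g),z\rangle|\le\Lambda\|f\|_1\|g\|_1\|z\|_1 . \tag{H}
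$$

**Theorem B.** *Assume (H) and $0\le\sigma\le\sqrt\epsilon$. There are $h_0,C>0$, depending only on $\kappa$ and $\Lambda$, with the following property. Given $T>0$ and $\chi\in(0,1)$, put $R=(1+e^{3T/2})/\chi$. On an event of probability at least $1-\chi$, for every $h\in(0,h_0]$, every solution on $[0,\tau)$ with $R\|u(0)\|\le h$ satisfies*

$$
|a(t)|\le Ch^2(1+h^2t),\qquad
\|b(t)\|\le Re^{-k_2t/2}\|b(0)\|+Ch^3(1+h^2t)
$$

*for all $t\in[0,T/\epsilon]$ with $t<\tau$.*

Theorem A is the case where $h$ is a constant multiple of $\sqrt\epsilon$; see Section 3.

The main contribution is the proof. We first compare $u_s$ with $\Phi$ evaluated at the *true* amplitude $x$, rather than at $X$. This defect satisfies a closed energy inequality that does not involve $X$. Its dissipation bounds the forcing in the equation for $x$, and after rescaling the unforced equation is a contraction. No coupled error system, moment computation, or $O(\epsilon)$ bound on $\|u_s\|_V$ is needed.

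As a by-product, hypothesis 4 disappears, hypotheses 1–3 weaken to (H), and the only requirement on the data is $\|u(0)\|=O(\sqrt\epsilon)$. Any initial mismatch $b(0)$ decays exponentially.

The individual tools are classical. Removing linear noise by an exponential substitution is standard. Estimating the distance from a true orbit to an exact or approximate invariant manifold is familiar from Carr [6] and Foias, Manley and Temam [7]. Dissipativity of the cubic term is used throughout the theory of amplitude equations [3, 4].

## 2. Proof of Theorem B

In this section $C$ denotes constants depending only on $\kappa$ and $\Lambda$, and $h_0\le1$. Note that $\|e_1\|_1=1$ and $\|f\|\le C\|f\|_1$.

Replacing $B$ by its symmetric part preserves (1), (2) and (H), so assume that $B$ is symmetric. The polynomial $s\mapsto\langle B(e_1+sf,e_1+sf),e_1+sf\rangle$ vanishes identically. Its constant and linear coefficients give

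$$
q\perp e_1,\qquad 2\langle B(e_1,f),e_1\rangle=-\langle q,f\rangle . \tag{3}
$$

### Step 1. Removing the noise

Let $G_t=e^{\epsilon t+\sigma W_t}$. Since $\sigma^2\le\epsilon$, the process $(G_t)_{t\ge0}$ is a submartingale with $\mathbb EG_{T/\epsilon}\le e^{3T/2}$, and $(G_{-t})_{t\ge0}$ is a positive supermartingale starting at $1$. Doob's maximal inequalities give

$$
\mathbb P\Big(\sup_{-\infty<t\le T/\epsilon}G_t>R\Big)\le\frac{e^{3T/2}}R+\frac1R=\chi .
$$

Fix a path outside this event, so that $\rho=G/R$ satisfies $0<\rho\le1$ on $(-\infty,T/\epsilon]$. The rest of the proof is deterministic, and all times are at most $T/\epsilon$.

Set

$$
v=u/\rho,\qquad y=X/\rho,\qquad N_n=\rho M_n,\qquad m=\sum_{n\ge2}N_nq_ne_n .
$$

By the definition of $M_n$, we have $N_n(t)=\int_{-\infty}^te^{-k_n(t-s)}\rho(s)\,ds$. Hence $0\le k_nN_n\le1$ and $N_n'+k_nN_n=\rho$. Since $\sum q_n^2<\infty$, the series for $m$, $Km$ and $m'$ converge uniformly in $H$.

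Also $\Phi(X,t)=\rho y^2m$. Using (1), (2) and (3), we obtain

$$
v'+Kv=\rho B(v,v),\qquad m'+Km=\rho q,\qquad y'=-\mu y^3,\quad\text{where }\mu=\rho\langle q,m\rangle . \tag{4}
$$

Moreover,

$$
\|m\|_1^2=\sum_{n\ge2}k_nN_n^2q_n^2\le\sum_{n\ge2}N_nq_n^2=\langle q,m\rangle\le\Lambda\|m\|_1 .
$$

Thus $\|m\|_1\le\Lambda$ and $0\le\mu\le\Lambda^2$. In particular $|y|$ is nonincreasing, so $y$ exists throughout. The norm $\|v\|$ is also nonincreasing, because $(\|v\|^2)'=-2\langle Kv,v\rangle$. Since $\rho(0)=1/R$, we have $|y|\le h$ and $\|v\|\le h$.

### Step 2. The energy inequality

Let $\xi=\langle v,e_1\rangle$ and write

$$
v=p+w,\qquad p=\xi e_1+\xi^2m .
$$

Then $w\perp e_1$, and Step 1 gives $|\xi|\le h$, $\|p\|_1\le Ch$ and $\|w\|\le Ch$. Substitute $v=p+w$ into (4). The terms $\rho\xi^2q$ on the two sides cancel, leaving

$$
\xi'(e_1+2\xi m)+w'+Kw=\rho\big[2\xi^3B(e_1,m)+\xi^4B(m,m)+2B(p,w)+B(w,w)\big]. \tag{5}
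$$

Take the inner product of (5) with $e_1$. By (3) and (H),

$$
\xi'=-\mu\xi^3+r,\qquad |r|\le C\big(h^4+h\|w\|_1+\|w\|_1^2\big). \tag{6}
$$

In particular $|\xi'|\le C(h^2+\|w\|_1^2)$.

Now take the inner product of (5) with $w$. Since $\langle B(w,w),w\rangle=0$,

$$
\begin{aligned}
\tfrac12(\|w\|^2)'+\|w\|_1^2
&\le C\big(h^3\|w\|_1+h\|w\|_1^2\big)+Ch\,|\xi'|\,\|w\|\\
&\le C\big(h^3\|w\|_1+h\|w\|_1^2\big).
\end{aligned}
$$

The second line uses the bound on $\xi'$ and $\|w\|\le C\min(1,\|w\|_1)$. Choose $h_0$ so that $Ch_0\le\frac14$ for the constant in that line. Since $Ch^3\|w\|_1\le\frac14\|w\|_1^2+C^2h^6$, we get

$$
(\|w\|^2)'+\|w\|_1^2\le Ch^6 . \tag{7}
$$

Because $\|w\|_1^2\ge k_2\|w\|^2$, it follows that

$$
\|w(t)\|\le e^{-k_2t/2}\|w(0)\|+Ch^3 . \tag{8}
$$

Here and below we integrate from a time $s>0$ and let $s\downarrow0$, which uses only the continuity of $v$ in $H$.

### Step 3. Comparing the amplitudes

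By (4) and (6),

$$
(\xi-y)'=-\mu\,(\xi^2+\xi y+y^2)\,(\xi-y)+r,\qquad \xi(0)=y(0).
$$

The coefficient $\mu(\xi^2+\xi y+y^2)$ is nonnegative, so $|\xi(t)-y(t)|\le\int_0^t|r|$.

To bound this integral, put $S=\|w\|_1+h^3$ and $E=(\|w\|^2+h^6)^{1/2}$. Then $h^3\le E\le C\min(h,S)$. Inequality (7) gives $S^2\le Ch^6-4EE'$. Together with (6), this yields

$$
|r|\le C(hS+S^2)\le Ch\,\frac{S^2}{E},\qquad \frac{S^2}{E}\le Ch^3-4E' .
$$

Integrating,

$$
|\xi(t)-y(t)|\le Ch\big(h^3t+E(0)\big)\le Ch^2(1+h^2t). \tag{9}
$$

Finally,

$$
a=\rho\,(\xi-y),\qquad b=\rho\,\big(w+(\xi+y)(\xi-y)\,m\big),\qquad w(0)=R\,b(0).
$$

Since $\rho\le1$, $|\xi+y|\le2h$ and $\|m\|\le C$, estimates (8) and (9) prove Theorem B. ∎

## 3. Deduction of Theorem A

In this section constants may depend on the data of Theorem A, but not on $\lambda$.

**Checking (H).** Take $z=e_2$ in the first inequality of hypothesis 2. Since $\langle Ae_2,e_2\rangle\ge0$, this gives $\beta_2\le-\delta$. So we may take $\kappa=\delta$, and $\|f\|\le C\|f\|_1$.

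Next, $A=K-\epsilon+P_\lambda$, and the $P_\lambda$ are uniformly bounded on $[\lambda_c,\lambda^*]$. Hypothesis 1 therefore gives

$$
\|f\|_V^2\le C\langle Af,f\rangle\le C\langle Kf,f\rangle+C\|f\|_V\|f\| .
$$

By Young's inequality, $\|f\|_V\le C\|f\|_1$. Hypothesis 3 now gives (H), with $\Lambda$ independent of $\lambda$.

**The estimates.** For $\epsilon\le1$, hypothesis 5 gives $\|u(0)\|\le2c_0\sqrt\epsilon$. Take

$$
h=2c_0R\sqrt\epsilon,\qquad \epsilon^*=\min\big\{1,\ h_0^2/(2c_0R)^2\big\}.
$$

On $[0,T/\epsilon]$ we have $h^2t\le4c_0^2R^2T$. Since $\|b(0)\|\le c_0\epsilon^{3/2}$, Theorem B gives $|a|\le C\epsilon$ and $\|b\|\le C\epsilon^{3/2}$ on that interval, with probability at least $1-\chi$, for as long as the solution exists.

**The solution exists on the whole interval.** We use the same standard local theory as [1], namely [8, Theorems 3.3.3 and 3.3.4]. It concerns a sectorial equation whose nonlinearity is locally Hölder in time, locally Lipschitz from $V$ to $H$, and bounded on bounded sets. Each initial value in $V$ then has a unique maximal solution, which is unbounded in $V$ if its lifetime $\tau$ is finite. This applies to the equation for $v$ in (4).

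Suppose $\tau<\infty$, and let $Q=\|v\|^2+\langle Kv,v\rangle$, so that $\|v\|_V^2\le CQ$. The identity $(\|v\|^2)'=-2\langle Kv,v\rangle$ shows that $\int_0^\tau Q<\infty$. Since $K$ is symmetric and $v\in C((0,\tau);D)\cap C^1((0,\tau);H)$, the function $Q$ is differentiable, and

$$
Q'\le2\langle Kv,v'\rangle=-2\|Kv\|^2+2\rho\langle Kv,B(v,v)\rangle\le\tfrac12\rho^2\|B(v,v)\|^2\le(C\rho^2Q)\,Q .
$$

The factor $C\rho^2Q$ is integrable on $(0,\tau)$. By Gronwall's inequality, $Q$ stays bounded as $t\uparrow\tau$, a contradiction. Hence $\tau=\infty$, and Theorem A is proved. ∎
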